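\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}

\theoremstyle{change}
\newtheorem{thm}{Theorem.}[section]
\newtheorem{lem}[thm]{Lemma.}
\numberwithin{equation}{section}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{\z@}%
  {3.25ex \@plus1ex \@minus.2ex}{-1em}{\normalfont\normalsize\bfseries}}
\makeatother

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cn}{\mathbb C^n}
\newcommand{\wg}{\widehat\gamma}
\newcommand{\tW}{\widetilde W}
\newcommand{\Vr}{V_{\rm reg}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\centerline{\large\sc Winding Numbers and Limits of Polynomial Hulls}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the theorem of Izzo and Stout on the polynomial hulls of a uniformly convergent sequence of rectifiable simple closed curves. The only result on hulls that is quoted is Alexander's structure theorem. Sheaf cohomology, the second Cousin problem, and Stokes's theorem for varieties with rectifiable boundary are all replaced by a count of zeros on a Riemann surface.
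\end{abstract}

\section{Introduction.}
By a theorem of Alexander \cite{A71}, which extends work of Wermer \cite{W} and Stolzenberg \cite{S66}, the polynomial hull of a rectifiable curve in $\cn$ consists of the curve and a possibly empty one-dimensional variety. Izzo and Stout \cite{IS} determined how the hulls of rectifiable simple closed curves behave when the curves converge uniformly to a simple closed curve: nontriviality of the hull passes to the limit, and if the limit is rectifiable, then nontrivial hulls converge to its hull.

Besides Alexander's theorem, their proof has two substantial ingredients. One is Lawrence's version of Stokes's theorem for varieties with rectifiable boundary \cite{L}. The other is a holomorphic function with a single prescribed zero on the hull. They obtain it by mapping to $\C^2$ and solving a Cousin~II problem, with the help of Cartan's Theorem~B and the integral form of Browder's vanishing theorem.

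The present note dispenses with both ingredients. In place of the first we use the argument principle. In place of the second we take a polynomial and slide its zeros along the variety by a homeomorphism. Sliding requires the variety to be irreducible, and we deduce this from the same argument principle by integration.

Section~\ref{notation} fixes notation and lists the facts we quote. Section~\ref{result} states the theorem and relates our argument to earlier work, and Section~\ref{proof} contains the proof.

\section{Terminology and Notation.}\label{notation}
A \emph{simple closed curve} is a continuous injection $\gamma$ of the unit circle $\T$ into $\cn$; the same letter stands for its image. Its \emph{polynomial hull} $\wg$ consists of the points $x$ with $|Q(x)|\le\|Q\|_\gamma=\max_\gamma|Q|$ for every polynomial $Q$, and is \emph{nontrivial} if $\wg\ne\gamma$. For $f$ continuous and zero-free on $\gamma$, let $w_\gamma(f)$ be the winding number of $f\circ\gamma$ about $0$. Nonempty compact sets $X_k$ converge to a compact set $X$ in the \emph{Hausdorff metric} if both $\max_{X_k}\dist(\cdot,X)$ and $\max_X\dist(\cdot,X_k)$ tend to zero.

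Alexander's theorem \cite{A71}, \cite[Theorem~3.1.1]{St} is needed in this form:

\begin{thm}\label{alexander}
For a rectifiable simple closed curve $\gamma$ in $\cn$ with nontrivial polynomial hull, $V=\wg\setminus\gamma$ is an analytic subvariety of $\cn\setminus\gamma$ of pure dimension one.
\end{thm}

We use the basic properties of such varieties \cite[Chapter~1]{C}. The set $\Vr$ of regular points is open and dense in $V$, and $V\setminus\Vr$ is countable. A regular point lies on exactly one \emph{branch} (global irreducible component), and $\Vr$ is connected if there is only one branch. Compact analytic subsets are finite. Each branch $W$ is the image of a connected Riemann surface, its normalization, under a proper holomorphic map $\tW\to W$. Functions and forms are pulled back to $\tW$ without change of notation. For each neighborhood $U$ of $\gamma$, the set $W\setminus U$ is compact. Hence there is a compact, smoothly bounded region $D\subset\tW$ such that its boundary $bD$ and its complement lie over $U$. We say that such a region \emph{reaches} $U$.

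Given a continuous $f:\cn\to\C$ that is zero-free on $\gamma$, choose $D$ reaching $\{f\ne0\}$ and put
$$N_W(f)=\frac1{2\pi}\,(\text{net change of $\arg f$ along $bD$}).$$
The argument of a zero-free continuous function on a compact, oriented, bordered surface has net change zero along the boundary. So $N_W(f)$ does not depend on $D$, and it is $0$ if $f$ has no zero on $W$. For holomorphic $f$ it counts the zeros of $f$ on $\tW$ with multiplicity. For smooth $f$ having $0$ as a regular value on $\tW$, it counts them with the sign of the Jacobian $J_f$.

Finally, let $dA$ be Lebesgue measure on $\C$. The change of variables formula for a smooth map $f:\tW\to\C$ reads
\begin{equation}\label{area}
\frac1{2i}\int_{\tW}d\bar f\wedge df=\int_\C\ \sum_{f(x)=\zeta}\sgn J_f(x)\ dA(\zeta).
\end{equation}
It is valid if the left side converges absolutely. It is also valid if $J_f\ge0$, with $+\infty$ allowed as a value.

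\section{Main Result.}\label{result}
We shall prove \cite[Theorem~3.1]{IS} in full:

\begin{thm}\label{main}
Let $\gamma,\gamma_1,\gamma_2,\dots$ be simple closed curves in $\cn$ such that $\gamma_k\to\gamma$ uniformly. Suppose that every $\gamma_k$ is rectifiable and that $\wg_k\ne\gamma_k$ for all $k$. Then $\wg\ne\gamma$. If $\gamma$ too is rectifiable, then $\wg_k\to\wg$ in the Hausdorff metric.
\end{thm}

The lengths of the $\gamma_k$ may be unbounded, and in the first assertion $\gamma$ is merely continuous. The second assertion fails without rectifiability of $\gamma$ \cite[Example~4.4]{IS}. As Izzo and Stout point out, for rectifiable $\gamma$ the first assertion can also be reached by an argument of Nemirovski \cite[Remark~1.6]{N}.

The plan of locating points of $\wg$ as limits of zeros of a function with nonzero winding number is taken from \cite{IS}; what we replace is Lemmas~4.2 and~4.3 of that paper. Our Lemma~\ref{count} elaborates the argument principle used by Stolzenberg \cite[(2.4)]{S63}. The homeomorphisms come from the familiar homogeneity lemma \cite[\S4]{M}. The statement of our Lemma~\ref{irreducible} is due to Alexander \cite{A88} (see also \cite[Theorem~4.5.5]{St}), and the finiteness of area obtained along the way is known as well \cite{L}. Both are proved here directly.

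\section{Convergence of Hulls.}\label{proof}
We state two lemmas, derive Theorem~\ref{main} from them, and then return to their proofs. In both lemmas $\gamma$ is a rectifiable simple closed curve with nontrivial polynomial hull, and $V=\wg\setminus\gamma$.

\begin{lem}\label{count}
Let $W$ be a branch of $V$.

{\rm(a)} There is a polynomial $P$ whose zeros on $\wg$ form a finite subset of $\Vr$ that meets $W$.

{\rm(b)} There is an integer $m_W\ne0$ such that
$$N_W(f)=m_W\,w_\gamma(f)$$
for every continuous $f:\cn\to\C$ that is zero-free on $\gamma$.
\end{lem}

In particular, every such $f$ with $w_\gamma(f)\ne0$ has a zero on $\wg$. Also, the polynomial in (a) satisfies $w_\gamma(P)\ne0$, because $N_W(P)>0$.

\begin{lem}\label{irreducible}
The variety $V$ has only one branch.
\end{lem}

\noindent{\bf Proof of Theorem~\ref{main}.}
If $x_k\in\wg_k$, then $|Q(x_k)|\le\|Q\|_{\gamma_k}\to\|Q\|_\gamma$ for every polynomial $Q$. So the sequence $\{x_k\}$ is bounded and its cluster points lie in $\wg$. Thus $\max_{\wg_k}\dist(\cdot,\wg)\to0$.

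Let $f:\cn\to\C$ be continuous and zero-free on $\gamma$, with $w_\gamma(f)\ne0$. Since $f\circ\gamma_k\to f\circ\gamma$ uniformly, for large $k$ the function $f$ is zero-free on $\gamma_k$ and $w_{\gamma_k}(f)=w_\gamma(f)$. Lemma~\ref{count}, applied to $\gamma_k$, therefore gives:
\begin{equation}\label{zeros}
\text{for all large $k$, the function $f$ has a zero $x_k\in\wg_k$.}
\end{equation}
Take for $f$ a continuous extension of $\gamma^{-1}:\gamma\to\T$. A cluster point of $\{x_k\}$ is a zero of $f$ in $\wg$, and so lies in $\wg\setminus\gamma$. This proves the first assertion.

Now let $\gamma$ be rectifiable, and let $B$ be an open ball that meets $V=\wg\setminus\gamma$. Take $P$ as in Lemma~\ref{count}(a), with zero set $Z$ on $\wg$. By Lemma~\ref{irreducible}, $\Vr$ is a connected surface, and it remains one when finitely many points are deleted. The compactly supported homeomorphisms of a connected surface act transitively, since their orbits are open. Moving the points of $Z$ one at a time, we thus obtain a compactly supported homeomorphism $h$ of $\Vr$ with $h(Z)\subset B$. Extend $h$ by the identity to $\wg$, and let $f$ be a continuous extension of $P\circ h^{-1}$ to $\cn$.

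Then $f=P$ on $\gamma$, so (\ref{zeros}) applies. All cluster points of $\{x_k\}$ lie in $f^{-1}(0)\cap\wg=h(Z)\subset B$, so $\wg_k$ meets $B$ for all large $k$. Hence $\dist(x,\wg_k)\to0$ for each $x\in V$, and this is clear for $x\in\gamma$. The functions $\dist(\cdot,\wg_k)$ are $1$-Lipschitz, so the convergence is uniform on $\wg$. This proves the second assertion.
\medskip

\noindent{\bf Proof of Lemma~\ref{count}.}
(a) Some coordinate function $z_j$ is nonconstant on $\tW$, so $z_j(W)$ is open in $\C$. The set $z_j(\gamma)\cup z_j(V\setminus\Vr)$ has area zero. Choose $c\in z_j(W)$ outside it, and put $P=z_j-c$. The zero set of $P$ on $\wg$ meets $W$ and lies in $\Vr$. Being compact and analytic, it is finite.

(b) Let $u$ be a continuous extension of $\gamma^{-1}:\gamma\to\T$ to $\cn$, and put $m_W=N_W(u)$. If $l=w_\gamma(f)$, then $fu^{-l}$ has winding number zero on $\gamma$. It therefore has a continuous logarithm on $\gamma$, and hence on a neighborhood $U$ of $\gamma$ in which $f$ and $u$ are zero-free. For $D$ reaching $U$, the net change of $\arg(fu^{-l})$ along $bD$ is zero, which says that $N_W(f)=l\,m_W$. Since $N_W(P)>0$, we have $m_W\ne0$.
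\medskip

\noindent{\bf Proof of Lemma~\ref{irreducible}.}
Let $W$ be a branch and $f$ a smooth function on $\cn$. Almost every $\zeta\in\C$ lies off the rectifiable curve $f(\gamma)$ and, by Sard's theorem, is a regular value of $f$ on $\tW$. For such $\zeta$ the sum in (\ref{area}) is $N_W(f-\zeta)$. So Lemma~\ref{count}(b) gives
\begin{equation}\label{integrated}
\frac1{m_W}\int_{\tW}d\bar f\wedge df=2i\int_\C w_\gamma(f-\zeta)\,dA(\zeta),
\end{equation}
provided that $f$ is holomorphic or the left side converges absolutely.

The right side is always finite. Indeed, its integrand vanishes for large $|\zeta|$ and is dominated by $\int_\gamma|df|/|f-\zeta|$, which is locally integrable in $\zeta$ by Fubini's theorem. Taking $f=z_1,\dots,z_n$, we see that the area $\frac1{2i}\sum_j\int_{\tW}d\bar z_j\wedge dz_j$ of $W$ is finite. As $W$ is bounded, every smooth two-form on $\cn$ is absolutely integrable over $\tW$, and (\ref{integrated}) holds for all smooth $f$.

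The right side of (\ref{integrated}) does not involve $W$, and a sesquilinear form is determined by its values on the diagonal. Consequently, for all smooth $f$ and $g$ on $\cn$,
\begin{equation}\label{same}
\frac1{m_W}\int_{\tW}dg\wedge df\quad\text{is the same for every branch $W$.}
\end{equation}

Fix one polynomial $P$ as in Lemma~\ref{count}(a) and one of its zeros $p\in\Vr$. Choose a polynomial $Q$ that equals $1$ at $p$ and vanishes at the other zeros of $P$ on $\wg$. Let $g$ be smooth on $\cn$ and equal to $Q/P$ on a neighborhood $U$ of $\gamma$ in which $P$ is zero-free. Given any branch $W$, take $D\subset\tW$ reaching $U$. Off $D$ both $g$ and $P$ are holomorphic functions of one variable, so $dg\wedge dP=0$ there. The ordinary Stokes and residue theorems on $D$ give
$$\int_{\tW}dg\wedge dP=\int_{bD}Q\,\frac{dP}{P}=2\pi i\sum_{x\in\tW,\ P(x)=0}Q(x),$$
where zeros are counted with multiplicity. This number is nonzero exactly when $p\in W$. Since $p$ lies on some branch, (\ref{same}) shows that it lies on all of them. But $p$ is a regular point, so there is only one branch.
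\medskip

Both lemmas, and with them Theorem~\ref{main}, are now established.

We close with a by-product. The rectifiability of the curves $\gamma_k$ entered only through Lemma~\ref{count}. The proof of that lemma needs just the conclusion of Theorem~\ref{alexander} and that the coordinate projections of the curve have area zero. Both conditions hold for a simple closed curve with nontrivial hull that is locally rectifiable off a closed set of zero length, the first by \cite[Corollary~1.11]{IS2}. Theorem~\ref{main} thus remains true when the $\gamma_k$ are curves of this more general kind.

\bigskip

\noindent\emph{2020 Mathematics Subject Classification.} Primary 32E20; Secondary 32C25.

\noindent\emph{Key Words and Phrases.} polynomial hull, rectifiable curve, winding number, argument principle, irreducible variety, Hausdorff convergence.

\end{document}
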